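\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\M}{\mathbb M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inter}{\operatorname{int}}

\title[Accumulation set of critical points of the multipliers]{The boundary of the accumulation set of critical points of the multipliers has dimension one}
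\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX$ be the set on which the critical points of the period $n$ multipliers of $f_c(z)=z^2+c$ accumulate as $n\to\infty$. Firsova and Gorbovickis proved that $\cX$ is bounded, connected and strictly contains the Mandelbrot set, and asked whether its boundary has Hausdorff dimension~$1$. We prove that it does: the boundary is covered by countably many rectifiable curves. We also show that $\cX$ is locally connected, is the closure of its interior, and lies in the disk $|c|\le 2$, which is optimal. Finally, the interior of $\cX$ contains the whole Mandelbrot set, except for a set of non-recurrent parameters of Hausdorff dimension at most~$1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Let
$$
f_c(z)=z^2+c,\qquad c\in\bbC,
$$
and let $J_c$, $K_c$ and $\M$ denote the Julia set, the filled Julia set and the Mandelbrot set. The multiplier $\rho_\cO$ of a cycle $\cO$ is a locally analytic function of $c$, as long as it differs from~$1$. Let $X_n$ be the set of parameters at which $\rho'_\cO=0$ for some cycle of period $n$. These \textit{critical points of the multipliers} obstruct the analytic continuation of the Riemann maps of the hyperbolic components of $\M$.

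Belova and Gorbovickis~\cite{BG} computed the sets $X_n$ for small $n$. Firsova and Gorbovickis~\cite{FG1} proved that they equidistribute on $\partial\M$, and then studied in~\cite{FG2} the much larger accumulation set
$$
\cX:=\bigcap_{k\ge1}\overline{\bigcup_{n\ge k}X_n}.
$$
Following them, we write $\Omega_c$ for the set of repelling cycles of $f_c$, and $|\cO|$ for the period of $\cO$, and we put
$$
\nu_\cO:=\frac{\rho_\cO'}{|\cO|\,\rho_\cO},\qquad
\cY_c:=\overline{\{\nu_\cO(c)\mid \cO\in\Omega_c\}}.
$$

\begin{theorem}[\cite{FG2}]\label{FG}
The set $\cX$ is compact, connected and contains $\M$, and $\cX\setminus\M$ has interior points. For $c\notin\M$ the set $\cY_c$ is convex, and $c\in\cX$ if and only if $0\in\cY_c$.
\end{theorem}

The first arXiv version of~\cite{FG2} states path connectivity, while the journal version states connectivity. We use only the latter. The bound on $\cX$ in~\cite{FG2} comes from a compactness argument and is not explicit. The second open question of that paper asks whether the Hausdorff dimension of $\partial\cX$ is equal to~$1$ or larger.

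Our first result answers this question and sharpens each assertion about $\cX$ in the first sentence of Theorem~\ref{FG}.

\begin{thmx}\label{thmA}
The following properties hold:
\begin{enumerate}[(i)]
\item\label{A1} All critical points of all multipliers satisfy $|c|<2$, and
$$\cX\subset\{|c|<2\}\cup\{-2\}.$$
\item\label{A2} The set $\cX$ is locally connected, hence path connected, and is the closure of its interior.
\item\label{A3} The boundary $\partial\cX$ is contained in a countable union of rectifiable curves, and its Hausdorff dimension is equal to~$1$.
\item\label{A4} The set $\M\setminus\inter\cX$ has Hausdorff dimension at most $1/2$. For every $c$ in this set, all cycles of $f_c$ are repelling and the critical point is non-recurrent.
\end{enumerate}
\end{thmx}

The radius in~\ref{A1} is optimal, since $-2\in\cX$. By~\ref{A4}, the interior of $\cX$ contains all parabolic, Siegel, Cremer and infinitely renormalizable parameters.

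The main difficulty lies on $\partial\M$, where the functions $\nu_\cO$ have no common domain and the criterion of Theorem~\ref{FG} is not available. We call a complex number $v$ with $|v|=1$ \textit{admissible at $c$} if
$$
\re\big(v\,\nu_\cO(c)\big)\ge0\qquad\text{for all }\cO\in\Omega_c .
$$
This means that no repelling multiplier decreases in modulus, to first order, when $c$ moves in the direction $v$. Let $\cE$ be the set of all $c\in\partial\M$ at which some direction is admissible. It is easy to see that $\M\setminus\inter\cX\subset\cE$ (Section~\ref{final}). Our second result shows that $\cE$ is very small.

\begin{thmx}\label{thmB}
If $c\in\cE$, then all cycles of $f_c$ are repelling, the critical point is non-recurrent, and
$$
\liminf_{n\to\infty}\frac1n\log|(f_c^{n})'(c)|\ge\log2 .
$$
The set $\cE$ has Hausdorff dimension at most $1/2$ and is contained in a countable union of rectifiable curves.
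\end{thmx}

We take from~\cite{FG2} the idea of summing $\nu_\cO$ over all cycles of a given period. Approximation of homoclinic orbits by cycles was used to study multipliers by Eremenko and van Strien~\cite{EvS} and by Ji and Xie~\cite{JX}; we need a quantitative version for the derivatives of the multipliers. The rescaling at the critical value goes back to Tan Lei~\cite{Tan}, and the distortion and transversality sums of Section~\ref{secE} are familiar from the work of Tsujii~\cite{Ts} and Levin~\cite{Le}.

\subsection*{Open questions}
The following problems are not settled here.
\begin{enumerate}
\item Is $\cX$ simply connected? This is the first question of~\cite{FG2}. Theorem~\ref{thmA} does not exclude bounded components of $\bbC\setminus\cX$.
\item By Theorem~\ref{thmA}, the point $-2$ belongs to $\M\cap\partial\cX$. Are there other such points, and does this set have dimension zero? We expect it to be uncountable, but we do not prove this.
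\item Is the length of $\partial\cX$ finite?
\end{enumerate}

\section{On closing homoclinic orbits}

We write $f=f_c$ when the parameter is clear, and $f^n$ for the $n$-th iterate. A dot denotes the derivative with respect to the parameter. For a repelling cycle we have $|\cO|\nu_\cO=\sum_{z\in\cO}\dot z/z$. If an orbit $z_k,\dots,z_n$ avoids $0$ and depends holomorphically on the parameter, then $\dot z_{j+1}=2z_j\dot z_j+1$, so
\begin{equation}\label{zdot}
\dot z_k=-\sum_{l=1}^{n-k}\frac1{(f^l)'(z_k)}+\frac{\dot z_n}{(f^{n-k})'(z_k)} .
\end{equation}
We will use the following fact.

\begin{proposition}[{\cite[Proposition 2.4]{FG2}}]\label{dense}
If $z$ is a repelling periodic point of $f_c$ and $(c,z)\ne(-2,2)$, then $z$ has a backward orbit that avoids $0$ and is dense in $J_c$.
\end{proposition}

Fix $c_*\in\M\setminus\{1/4\}$. For $t$ near $c_*$, the fixed point $\beta(t)=(1+\sqrt{1-4t})/2$ is repelling. Put $\nu_\beta=\dot\beta/\beta$. Choose disks $V'\Subset V$ centered at $\beta(c_*)$, with $0\notin\overline V$, and a number $\theta<1$, such that for all $t$ near $c_*$ the branch $\psi_t$ of $f_t^{-1}$ fixing $\beta(t)$ maps $V$ into itself and satisfies $|\psi_t'|\le\theta$. Below, $c$ is close to $c_*$, and the constants are uniform in $c$.

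A \textit{homoclinic orbit} of $f_c$ is an orbit $(z_k)_{k\in\bbZ}$ that avoids $0$ and such that, for some $a\le b$,
$$
z_a\in V',\qquad z_{k-1}=\psi_c(z_k)\ \text{ for }k\le a,\qquad z_b=\beta(c).
$$
These conditions determine a holomorphic continuation of the orbit to nearby parameters. We define
$$
H:=\sum_{k\in\bbZ}\Big(\frac{\dot z_k}{z_k}-\nu_\beta\Big),\qquad
\Lambda:=1+b-a+\sum_{a\le k<b}\log^+\frac1{|z_k|}.
$$
The first series converges geometrically.

\begin{lemma}[\textbf{Closing Lemma}]\label{closing}
There is a constant $C$ such that for every homoclinic orbit and every integer $N\ge C\Lambda$ there is a cycle $\cO\in\Omega_c$ with
$$
\big|(b-a+N)(\nu_\cO(c)-\nu_\beta(c))-H\big|\le e^{C\Lambda}\theta^N .
$$
In particular, if $v$ is admissible at $c$, then $\re(vH)\ge-C'\Lambda$ for a constant~$C'$.
\end{lemma}

\begin{proof}
If $|t-c|+|y-z_{k+1}|\le\varepsilon<|z_k|^2$, then the branch of $\sqrt{y-t}$ near $z_k$ differs from $z_k$ by at most $\varepsilon/|z_k|$. Apply this $b-a$ times. For $r=e^{-C_1\Lambda}$ with $C_1$ large, we obtain orbits $z_a(t,y),\dots,z_b(t,y)=y$ of $f_t$, holomorphic in the domain $|t-c|<r$, $|y-\beta(t)|<r$, with $|z_k(t,y)/z_k-1|<1/2$ and $z_a(t,y)\in V$. Put
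$$
\Phi(t,y):=\sum_{a\le k<b}\log\frac{z_k(t,y)}{\beta(t)}+\sum_{j\ge1}\log\frac{\psi_t^j(z_a(t,y))}{\beta(t)} .
$$
The oscillation of $\Phi$ on this domain is $O(\Lambda)$, and $H$ is the derivative of $\Phi(t,\beta(t))$ at $t=c$.

For $N\ge C\Lambda$, the map $y\mapsto\psi_t^N(z_a(t,y))$ sends the disk $|y-\beta(t)|<r$ into a concentric disk of radius $O(\theta^N)$, which is less than $r/2$. So it has an attracting fixed point $y(t)$, holomorphic in $t$. This is a repelling fixed point of $f_t^{\,b-a+N}$. By the Cauchy estimate in $y$, a logarithm of its multiplier equals
$$
(b-a+N)\log(2\beta(t))+\Phi(t,\beta(t))+O(\Lambda\theta^N/r).
$$
The Cauchy estimate in $t$ now gives the first claim. For the second, take $N$ to be a large multiple of $\Lambda$, rounded up.
\end{proof}

We will mostly apply the lemma to orbits that pass close to the critical point. A \textit{past} of a point is a backward orbit $(z_{-j})_{j\ge1}$ of it that avoids $0$, enters $V'$, and from then on follows $\psi$. Suppose that $0$ is not periodic for $f_{c_*}$. Its preimages accumulate at $\beta(c_*)$, so it has a past. Fix one, continue it to all $(t,z)$ near $(c_*,0)$, and put
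\begin{equation}\label{eta}
\Psi(t,z):=\sum_{j\ge1}\log\frac{z_{-j}(t,z)}{\beta(t)},\qquad \eta:=\frac{\partial\Psi}{\partial z}(c_*,0).
\end{equation}

\begin{corollary}\label{passage}
Let $v$ be admissible at $c$, and let $z_0,\dots,z_b=\beta(c)$ be an orbit of $f_c$ that avoids $0$. Then, as $(c,z_0)\to(c_*,0)$,
$$
\re\Big[v\Big(\frac{\dot z_0}{z_0}+(\eta+o(1))\,\dot z_0+\sum_{k=1}^{b-1}\frac{\dot z_k}{z_k}\Big)\Big]
\ge-C\Big(b+\sum_{k=0}^{b-1}\log^+\frac1{|z_k|}\Big),
$$
where $C$ depends only on $c_*$ and the chosen past.
\end{corollary}

\begin{proof}
Attach the chosen past to $z_0$ and apply Lemma~\ref{closing}. The negative indices contribute $\partial_t\Psi+\dot z_0\,\partial_z\Psi=O(1)+(\eta+o(1))\dot z_0$ to $H$.
\end{proof}

The next application shows that the values $\nu_\cO(c)$ cannot all lie on one line through the origin.

\begin{lemma}\label{strict}
If $c\in\partial\M\setminus\{-2\}$ and $|v|=1$, then $\re(v\nu_\cO(c))\ne0$ for some $\cO\in\Omega_c$.
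\end{lemma}

\begin{proof}
Write $s=\sqrt{1-4c}$ with $\re s\ge0$. The fixed points $\beta$ and $\alpha=1-\beta$ and the cycle of period~$2$ have multipliers $1+s$, $1-s$ and $4c+4$. With the obvious notation,
\begin{equation}\label{ratios}
\frac{\nu_\beta}{\nu_\alpha}=\frac{s-1}{s+1},\qquad
\frac{\nu_\beta}{\nu_2}=1-\frac5s+\frac4{s+1}.
\end{equation}
If $c\notin(-\infty,1/4]$, then $s\notin\bbR$ and $|s+1|>|s|$, so both ratios are non-real. The point $\beta$ is repelling, and so is at least one of the other two cycles. The claim follows in this case.

If $c=1/4$, then $\nu_2=2/5$. The cycles of period $3$ have multipliers $\rho=8+4c\pm4ic\sqrt{4c+7}$ (see~\cite{FG2}). Here $\rho=9\pm i\sqrt8$ and $\rho'=4\pm34i/\sqrt8$, so $\rho'/\rho\notin\bbR$.

It remains to consider $-2<c<0$. Now $\nu_\beta$ is real and nonzero, so we must show that not all $\nu_\cO(c)$ are real. By Lemma~\ref{closing} with $N\to\infty$, it suffices to find a homoclinic orbit with $\im H\ne0$. Take $z_0=i\sqrt{\beta+c}$, so that $z_1=-\beta$, and let $z_{-j-1}$ be the principal square root of $z_{-j}-c$. These points converge to $\beta$. Put $x_j=z_{-j}/|c|$ and $b_j=\dot x_j/x_j$. Then $\im H=\sum_{j\ge1}\im b_j$, and
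$$
x_{j+1}^2=\frac{1+x_j}{|c|},\qquad 2b_{j+1}=\frac1{|c|}+b_j\frac{x_j}{1+x_j}.
$$
We have $b_0>0$, because $\beta+c>0$ and $\dot\beta=-1/s>-1$. Also $0<\arg x_j\le\pi/2^{j+1}$ and $0<\arg(x_j/(1+x_j))<\arg x_j$. By induction,
$$
0<\arg b_{j+1}<\arg x_0+\dots+\arg x_j<\pi .
$$
Hence $\im H>0$.
\end{proof}

\section{The set $\cE$}\label{secE}

This section contains the proof of Theorem~\ref{thmB}. The parameter $-2$ has all the dynamical properties stated there, so we consider $c\in\cE\setminus\{-2\}$. Then $0<|c|<2$, and $0$ is not periodic. We write
$$
c_n=F_n(c):=f_c^n(0),\qquad D_n:=|(f^n)'(c)|.
$$

\subsection{Expansion along the critical orbit}

\begin{lemma}\label{growth}
Let $c\in\cE\setminus\{-2\}$. Then $\liminf\frac1n\log D_n\ge\log2$, and
$$
T(c):=\sum_{k\ge0}\frac1{(f^k)'(c)}\ne0 .
$$
All cycles of $f_c$ are repelling, and $K_c=J_c$.
\end{lemma}

We first need a variant of the classical count of inverse branches~\cite{FLM,Ly}. For a disk $B$, we denote by $\lambda B$ the concentric disk that is $\lambda$ times larger.

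\begin{proposition}\label{branches}
Let $c\ne-2$, let $p$ be a repelling periodic point, and let $B$ be a sufficiently small disk centered at $p$. There is $a>0$ such that for all large $m$, at least $a2^m$ branches of $f^{-m}$ are univalent on $4B$ and map $2B$ into $B$.
\end{proposition}

\begin{proof}
Let $u_m$ be the number of univalent branches of $f^{-m}$ on $4B$. By Proposition~\ref{dense}, for some $k$ one of the branches of $f^{-k}$ is univalent on $4B$ and omits $c_1$ and $c_2$. Thus $u_{k+2}\ge4$. Different univalent branches of $f^{-m}$ have disjoint images, and at most one image contains $c$. Hence $u_{m+1}\ge2(u_m-1)$, and $u_m\ge2^{m-k-1}$ for $m\ge k+2$.

Choose $N$ with $f^N(\frac12B)\supset J_c$, and fix a small $\varepsilon>0$. The images of the branches lie in a fixed bounded set. By the Koebe theorem and comparison of areas, all but a bounded number of the branches $g$ satisfy $\operatorname{diam}g(2B)<\varepsilon$ and omit $c_1,\dots,c_N$. Compose each such $g$ with a branch of $f^{-N}$ that takes $g(p)$ into $\frac12B$. If $\varepsilon$ is small enough, the composition maps $2B$ into $B$.
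\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
Let $v$ be admissible at $c$. By Lemma~\ref{strict}, there is $\cO_1\in\Omega_c$ with $\re(v\nu_{\cO_1})>0$. Take $p\in\cO_1$ and a disk $B$ as in Proposition~\ref{branches}.

The map $f$ has at most one non-repelling cycle. Choose a multiple $q$ of $|\cO_1|$ such that this cycle, if it exists, is fixed by $f^q$, with multiplier $1$ if it is parabolic. Let $m$ be a large multiple of $q$. We get $A\ge a2^m$ branches $g_0,\dots,g_{A-1}$ of $f^{-m}$, and we may assume that $g_0(p)=p$.

For all parameters in a disk around $c$, these branches map $2B$ univalently into $\frac32B$. A word $w$ of length $l$ in the symbols $0,\dots,A-1$ thus defines a repelling fixed point of $f^{ml}$, with multiplier $\rho_w$. Distinct words of the same length define distinct points. By the Koebe theorem, $\log|\rho_{ww'}/(\rho_w\rho_{w'})|$ is bounded on the parameter disk, uniformly in $w$ and $w'$. Therefore $S(w):=\rho_w'(c)/\rho_w(c)$ satisfies
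$$
S(ww')=S(w)+S(w')+O(1).
$$
We have $\re(vS(w))\ge0$ and $S(0^j)=jm\nu_{\cO_1}$. So there is $j$ such that $\re(vS(w0^j))\ge1$ for all $w$. Consequently, for $n=ml$ with $l>j$, at least $A^{l-j}$ fixed points of $f^n$ lie on cycles with $\re(v\nu_\cO)\ge1/n$.

By the choice of $q$, the roots of the polynomial $(f^n(z)-z)/(f^q(z)-z)$ are simple and repelling. Their product is $F_n/F_q$. Taking the logarithmic derivative, we get
$$
\frac{F_n'(c)}{F_n(c)}-\frac{F_q'(c)}{F_q(c)}=\sum_z\nu_{\cO(z)}(c),
$$
where $z$ runs over these roots and $\cO(z)$ is the cycle of $z$. After multiplication by $v$, all terms have non-negative real part. Thus
$$
|F_n'(c)/F_n(c)|\ge(A^{l-j}-2^q)/n-O(1).
$$
Since $f^m(0)\neq0$, the number $\max(|c_n|,|c_{n+m}|)$ is bounded away from zero. Also, $|F'_{k+1}|+1\le4(|F_k'|+1)$ for every $k$. It follows that $\liminf\frac1k\log|F_k'(c)|\ge\frac1m\log A$. Letting $m\to\infty$, we see that this lower limit is at least $\log2$.

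Let $T_n=\sum_{k=0}^n1/(f^k)'(c)$. Then $F'_{n+1}=(f^n)'(c)\,T_n$, and for large $n$,
$$
T_n/T_{n-1}=F_{n+1}'/(F_{n+1}'-1).
$$
The product of these ratios converges, so $T_n$ has a finite nonzero limit. This proves the first two claims.

In particular, $f_c$ satisfies the Collet--Eckmann condition. Such a map has no parabolic, Cremer or Siegel cycles~\cite[Theorem~1]{GS}. It has no attracting cycles, since $c\in\partial\M$. Hence $K_c=J_c$.
\end{proof}

\subsection{The critical point is non-recurrent}

For an orbit $z_k=f^k(z)$ that avoids $0$, put
$$
Q_m(z):=\sum_{k=0}^{m-1}\frac1{|z_k|\,|(f^{m-k})'(z_k)|}.
$$
By the chain rule,
\begin{equation}\label{cocycle}
Q_{m+k}(z)=\frac{Q_m(z)}{|(f^k)'(z_m)|}+Q_k(z_m).
\end{equation}
Since $Q_m(c)\ge1/(2|c_m|^2)$, non-recurrence follows from the next lemma.

\begin{lemma}\label{bounded}
If $c\in\cE\setminus\{-2\}$, then $\sup_mQ_m(c)<\infty$.
\end{lemma}

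The proof requires three propositions. The first one is of the type of the Pliss lemma, and it is here that the rate $\log 2$ matters.

\begin{proposition}\label{times}
Let $c\in\M\setminus\{-2\}$. There is a constant $L_0=L_0(c)$ such that the following holds for $z\in K_c$.
\begin{enumerate}[(i)]
\item If $\liminf\frac1n\log|(f^n)'(z)|\ge\log2$, then $Q_m(z)\le L_0$ for infinitely many $m$.
\item If $Q_m(z)\le L$ for some $L$, then $h(\zeta)=f^m(z+\zeta/(f^m)'(z))$ is univalent for $|\zeta|<1/(8L)$, with $|h'-1|<1/3$. The orbit $y_k$ of the point $z+\zeta/(f^m)'(z)$ satisfies $\sum_{k<m}|y_k/z_k-1|\le1/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The set $K_c$ lies in the closed disk of radius $R=\frac12+\sqrt{\frac14+|c|}$, and $1\le R<2$. Put $\lambda=\sqrt{2/R}>1$ and
$$
P_n:=\prod_{k<n}\frac{2|z_k|^2}R=\frac{|(f^n)'(z)|^2}{(2R)^n}.
$$
Then $P_n/\lambda^n\to\infty$. So there are infinitely many $m$ with $P_m/\lambda^m\ge P_k/\lambda^k$ for all $k<m$. For such $m$,
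$$
|z_k|\,|(f^{m-k})'(z_k)|\ge P_m/P_k\ge\lambda^{m-k},
$$
and $Q_m(z)\le L_0:=1/(\lambda-1)$.

(ii) Put $\delta_k=y_k/z_k-1$. Then $y_{k+1}-z_{k+1}=2z_k(y_k-z_k)(1+\delta_k/2)$. By induction, $|\delta_k|\le2|\zeta|/(|z_k||(f^{m-k})'(z_k)|)$ and $\sum|\delta_k|\le1/4$. Finally, $h'=\prod(1+\delta_k)$.
\end{proof}

\begin{proposition}\label{exposed}
Let $c\in\cE\setminus\{-2\}$. Suppose that $Q_m(c)\le L$ and $c_{m+1}\to x$ along a sequence $m\to\infty$. Then $x\in J_c$ lies on the boundary of a round disk contained in $\bbC\setminus K_c$.
\end{proposition}

\begin{proof}
Let $v$ be admissible, and let $h_m$ be the map from Proposition~\ref{times}(ii) with $z=c$. Passing to a subsequence, we may assume that $h_m$ converges to a univalent map $h$ with $h(0)=x$, and that
$$
v\,T(c)\,(f^m)'(c)/D_m\to\tau\ne0 .
$$
We claim that $\re(\tau/\zeta)\le0$ whenever $\zeta\ne0$ and $h(\zeta)\in J_c$. Then $h$ maps a half-disk centered at $0$ into the complement of $J_c=K_c$, and the proposition follows.

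By Proposition~\ref{dense}, we may assume that $y=h(\zeta)$ is an iterated preimage of $\beta$ whose orbit avoids $0$. Choose $\zeta_m\to\zeta$ with $h_m(\zeta_m)=y$, and put
$$
z_1=c+\frac{\zeta_m}{(f^m)'(c)},\qquad z_0=\sqrt{z_1-c}.
$$
The orbit of $z_0$ avoids $0$, satisfies $z_{m+1}=y$, and lands at $\beta$ at a time $b=m+O(1)$. By Proposition~\ref{times}(ii) and~\eqref{zdot},
$$
\Big|\frac{\dot z_k}{z_k}\Big|\le C\,\frac{D_{k-1}}{|c_k|}\sum_{l\ge k}\frac1{D_l},\qquad 1\le k\le m .
$$
Here $\sum_{l\ge k}1/D_l\to0$ as $k\to\infty$, while $\sum_{k\le m}D_{k-1}/|c_k|=D_mQ_m(c)\le LD_m$. Hence $\sum_{k=1}^{b-1}|\dot z_k/z_k|=o(D_m)$. Dominated convergence in~\eqref{zdot} gives $\dot z_1\to1-T(c)$. Therefore
$$
\frac{\dot z_0}{z_0}=\frac{\dot z_1-1}{2(z_1-c)}=-(1+o(1))\frac{T(c)\,(f^m)'(c)}{2\zeta},\qquad \dot z_0=O(D_m^{1/2}).
$$
We apply Corollary~\ref{passage} with $c_*=c$. Its right-hand side is $O(m)$, because $|c_k|\le2$ and $1\le D_m=\prod_{k\le m}2|c_k|\le4^m$ for large $m$. Dividing by $D_m$ and letting $m\to\infty$, we obtain $\re(\tau/\zeta)\le0$.
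\end{proof}

\begin{proposition}\label{touch}
Let $c\in\M\setminus\{0,-2\}$, and let $x\in J_c$ lie on the boundary of a round disk $B\subset\bbC\setminus K_c$. Then $2^{-n}|(f^n)'(x)|\to\infty$.
\end{proposition}

\begin{proof}
Let $G$ be the Green function of $K_c$, so that $G\circ f=2G$. Let $\omega$ be its Riesz measure, which is the equilibrium measure of $K_c$. Let $\varrho$ be the radius of $B$, and $u$ the unit normal at $x$ pointing into $B$. The function
$$
k(z):=\re\frac u{x-z}+\frac1{2\varrho},\qquad k(x):=0,
$$
is non-negative and lower semicontinuous on $K_c$. We claim that $\int k\,d\omega=\infty$.

Suppose not, and put $M(r)=\max_{|z-x|\le r}G(z)$. Harnack's inequality in $B$ gives $M(r)\ge ar$ for small $r$, with $a>0$. So there are $r_j\to0$ with $M(2r_j)\le4M(r_j)$. Choose $n_j$ with $1\le2^{n_j}M(r_j)<2$, and put
$$
h_j(\zeta)=f^{n_j}(x+r_ju\zeta),\qquad|\zeta|<2 .
$$
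Then $G\circ h_j\le8$, $h_j(0)\in J_c$, and $\max_{|\zeta|\le1}G\circ h_j\ge1$. A subsequence therefore converges to a non-constant map $h$ with $h(0)\in J_c$.

Fix $\varepsilon>0$. For large $j$, the function $G\circ h_j$ is harmonic where $\re\zeta>\varepsilon$. Where $\re\zeta<-\varepsilon$, we have $k(x+r_ju\zeta)\ge\varepsilon/(4r_j)$. So the Riesz mass of $G\circ h_j$ on the latter set is at most
$$
2^{n_j}\frac{4r_j}\varepsilon\int_{|z-x|<2r_j}k\,d\omega\le\frac8{a\varepsilon}\int_{|z-x|<2r_j}k\,d\omega\longrightarrow0 .
$$
Thus $G\circ h$ is harmonic off the imaginary axis, and $h^{-1}(J_c)\subset i\bbR$. It follows that a nonempty relatively open subset of $J_c$ lies in an analytic arc. By~\cite[Corollary~1 and the remark after it]{EvS}, such a Julia set lies in a circle or a line. A connected quadratic Julia set does so only for $c=0$ and $c=-2$. This contradiction proves the claim.

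For each $n$, choose $w\in\{\beta,-\beta\}$ with $|f^n(x)-w|\ge|\beta|$. Then
$$
2^{-n}\re\frac{u\,(f^n)'(x)}{f^n(x)-w}=2^{-n}\sum_{f^n(z)=w}k(z)-\frac1{2\varrho},
$$
where the roots are counted with multiplicity. The preimages of both $\beta$ and $-\beta$ equidistribute towards $\omega$~\cite{Br}. By lower semicontinuity, the right-hand side tends to infinity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bounded}]
Put $L=L_0+2$ and $I=\{m\mid Q_m(c)\le L\}$. This set is infinite by Lemma~\ref{growth} and Proposition~\ref{times}(i).

Suppose that $I$ has arbitrarily long gaps. Choose $m_j\in I$ with $I\cap(m_j,m_j+j]=\varnothing$ and $c_{m_j+1}\to x$. By Propositions~\ref{exposed} and~\ref{touch}, Proposition~\ref{times}(i) applies to $x$. So there is $k\geq1$ with $Q_k(x)\le L_0$ and $|(f^k)'(x)|\ge L$. Then~\eqref{cocycle} gives
$$
\limsup_{j\to\infty}Q_{m_j+k}(c)\le1+L_0<L,
$$
which contradicts the choice of $m_j$. Thus the gaps of $I$ are bounded. Since $Q_m(c)\le4Q_{m+1}(c)$, the whole sequence is bounded.
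\end{proof}

\subsection{The dimension of $\cE$}

By Lemma~\ref{bounded}, the set $\cE\setminus\{-2\}$ is the countable union of the sets
$$
\cE_L:=\{c\in\cE\setminus\{-2\}\mid Q_m(c)\le L\text{ for all }m\},\qquad L=1,2,\dots
$$
We show that on $\cE_L$ an admissible direction locally determines the parameter.

\begin{lemma}\label{holder}
For every $c_*\in\cE_L$ there is a constant $C$ such that, if $c,c'\in\cE_L$ are close enough to $c_*$ and $v,v'$ are admissible at $c,c'$ respectively, then
$$
|c-c'|\le C|v-v'|^2 .
$$
\end{lemma}

The exponent comes from the term $\eta\dot z_0$ in Corollary~\ref{passage}, which changes sign with $z_0$. We first check that this term is present.

\begin{proposition}\label{etanonzero}
For $c_*\in\cE\setminus\{-2\}$, the past of $0$ in~\eqref{eta} can be chosen so that $\eta\ne0$.
\end{proposition}

\begin{proof}
Write $c=c_*$. Some point $c_n$ with $n\ge2$ has a past. Indeed, if the critical orbit is infinite, then it does not contain $-c$, and $c_2$ has a past through $-c$. If it is finite, take $c_n$ periodic and use Proposition~\ref{dense}.

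For a past $(y_{-j})$ of a point $y$, consider the number $\sum_{j\ge1}\frac d{dy}\log y_{-j}$. A point $y\ne c_n$ close to $c_n$ has the following two pasts. The first continues the past of $c_n$ found above, and the corresponding number $\eta_1(y)$ stays bounded as $y\to c_n$. The second follows $c_{n-1},\dots,c_1,0$ and then a fixed past of $0$. For it,
$$
\eta_2(y)=\frac1{2(y-c_n)}+O(|y-c_n|^{-1/2}).
$$
Since $0$ and $c_n$ lie in $J_c$, we can choose $y$ with $f^k(y)=0$ for some $k$ and $\eta_1(y)\ne\eta_2(y)$. We obtain two pasts of $0$ whose values of $\eta$ differ by $(\eta_1(y)-\eta_2(y))/(f^k)'(y)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{holder}]
The critical orbits of parameters in $\cE_L$ are uniformly expanding. Indeed, $Q_m(c)\le L$ implies that $|c_m|\ge\delta:=(2L)^{-1/2}$ and $\sum_{k<m}D_k\le2LD_m$. Hence
$$
D_{k+j}\ge\frac1{2L}\Big(1+\frac1{2L}\Big)^{j-1}D_k,\qquad j\ge1 .
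$$
So there is $p=p(L)$ with $|(f_c^p)'(c_k)|\ge4$ for all $k\ge1$. Consequently there are $r,r'>0$, depending only on $L$, with the following property. For $c'\in\cE_L$, $c_k'=F_k(c')$ and $|t-c'|<r'$, the branch of $f_{c'}^{-p}$ taking $c'_{k+p}$ to $c_k'$ continues to a branch of $f_t^{-p}$ that maps the $r$-disk around $c'_{k+p}$ into the $r$-disk around $c'_k$. Its derivative is at most $1/2$ in modulus, and all intermediate points satisfy $\delta/2\le|z|\le3$.

By Proposition~\ref{dense}, there is a finite set $Y$, $r/4$-dense in $J_{c_*}=K_{c_*}$, of iterated preimages of $\beta(c_*)$ whose orbits avoid $0$. Let $U$ be a disk around $c_*$, of radius less than $r'/2$, on which the points $y\in Y$ have holomorphic continuations $y(t)$ with $|y(t)-y|<r/4$ and with orbits bounded away from $0$. Fix a past of $0$ with $\eta\neq0$, and put $T=T(c_*)$.

Suppose that the lemma fails. Then there are sequences of pairs $c\ne c'$ in $\cE_L$, tending to $c_*$, with
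$$
|v-v'|=o(d^{1/2}),\qquad d:=|c-c'| .
$$
Let $m=O(\log(1/d))$ be a multiple of $p$ with $2^{-m/p}\le d^2$. By upper semicontinuity of the filled Julia set, some $y\in Y$ is within $r/2$ of $c'_{m+1}$. Pulling $y(t)$ back along the orbit of $c'$, we get an orbit
$$
z_1(t),\dots,z_{m+1}(t)=y(t),\qquad t\in U .
$$
These functions are holomorphic, uniformly bounded, and bounded away from zero. In particular, $\dot z_k/z_k=O(1)$ at $t=c$.

Put $\varphi(t)=z_1(t)-t$. Then $\varphi(c')=O(d^2)$, and $\varphi''=O(1)$ near $c_*$. Moreover, $\varphi'(c')\to-T\neq0$. Indeed, the terms in~\eqref{zdot} decay geometrically, with uniform constants, and $z_k(c')\to F_k(c_*)$ for each fixed $k$. Thus
$$
\varphi(c)=\varphi'(c')(c-c')+O(d^2),\qquad\varphi'(c)=\varphi'(c')+O(d).
$$
The two preimages $z_0=\pm\sqrt{\varphi(c)}$ of $z_1(c)$ therefore satisfy
$$
\frac{\dot z_0}{z_0}=\frac1{2(c-c')}+O(1),\qquad\dot z_0=\pm\frac{\sqrt{-T}+o(1)}{2\sqrt{c-c'}}.
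$$
Apply Corollary~\ref{passage} to both of them. Its right-hand side is $O(\log(1/d))$. With $\kappa=\eta\sqrt{-T}\neq0$, we obtain
$$
\re\frac v{c-c'}\ge\Big|\re\frac{\kappa v}{\sqrt{c-c'}}\Big|-o(d^{-1/2}).
$$
Interchanging $c$ and $c'$ multiplies the square root by $\pm i$, and gives
$$
-\re\frac{v'}{c-c'}\ge\Big|\im\frac{\kappa v'}{\sqrt{c-c'}}\Big|-o(d^{-1/2}).
$$
Adding the two inequalities and using $v-v'\to0$, we get
$$
|v-v'|/d\ge(|\kappa|-o(1))\,d^{-1/2},
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The dynamical statements follow from Lemmas~\ref{growth} and~\ref{bounded}. By Lemma~\ref{holder}, the set $\cE\setminus\{-2\}$ is a countable union of images of subsets of the unit circle under maps $v\mapsto c$ with $|c-c'|\le C|v-v'|^2$. Each such image has Hausdorff dimension at most $1/2$. The maps are in particular Lipschitz, so they extend to Lipschitz maps of the circle, and each image lies in a rectifiable curve.
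\end{proof}

\section{Proof of Theorem~\ref{thmA}}

\subsection{The set $\cX$ lies in the disk of radius $2$}

All cycles of $f_c$ are repelling when $|c|\ge2$. We prove the following:

\begin{lemma}\label{radius}
If $|c|\ge2$, then $|c\,\nu_\cO(c)|\ge10^{-3}$ for every cycle $\cO$ of $f_c$.
\end{lemma}

Write $s^2=-2/c$. We use the coordinate $x=-z/c$, in which a cycle of period $n$ satisfies
$$
x_{k+1}=2(x_k/s)^2-1,\qquad k\in\bbZ/n\bbZ .
$$
In the next two propositions we assume that $|s|=1$ and $s^2\ne1$. Then $0<|x_k|\le1$. Define $S>0$ and $\sigma$ by
$$
1-s^2=2S\sigma^2,\qquad|\sigma|=1,\qquad|\arg\sigma|<\pi/4 .
$$

\begin{proposition}\label{sector}
Every point of the cycle satisfies $\re\dfrac\sigma{1+x_k}\ge\dfrac1{\sqrt3\,|1+x_k|}$.
\end{proposition}

\begin{proof}
For $|\xi|=1$ and $b\ge0$, the filled ellipse with foci $\pm\xi$ and minor semi-axis $b$ is
$$
E(\xi,b)=\{x\mid(\re\omega x)^2\le b^2+(\re\omega\xi)^2\text{ whenever }|\omega|=1\}.
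$$
Let $b$ be minimal such that the cycle lies in $E(s,b)$. Since $\cosh2\zeta=2\cosh^2\zeta-1$, the smallest ellipse $E(1,b_1)$ containing the cycle has $b_1^2=4b^2(1+b^2)$. On the other hand,
$$
(\re\omega s)^2=(\re\omega)^2-S\re(\omega^2\sigma^2),
$$
so $b_1^2\le b^2+S$. Hence $b^2\le S/3$.

Now take $\omega=\bar\sigma e^{\pm i\vartheta}$, where $0<\vartheta<\pi/4$ and $\cos2\vartheta=1/3$. Then $\re\omega>0$ and $(\re\omega x_k)^2\le(\re\omega)^2$. Thus $\re(\omega(1+x_k))\ge0$ for both signs, that is, $|\arg(\bar\sigma(1+x_k))|\le\pi/2-\vartheta$. It remains to note that $\sin\vartheta=1/\sqrt3$.
\end{proof}

\begin{proposition}\label{circle}
We have $\re\big(2\sigma c\,\nu_\cO(c)\big)\ge0.003$.
\end{proposition}

\begin{proof}
All sums below run over $k\in\bbZ/n\bbZ$. The numbers $a_k=c\dot z_k/z_k$ satisfy
$$
\sum a_k=nc\nu_\cO,\qquad2(1+x_{k+1})a_k=1+x_{k+1}a_{k+1}.
$$
Since $\rho_\cO\ne1$, the adjoint recursion
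\begin{equation}\label{adjoint}
2(1+x_{k+1})\eta_{k+1}=1+x_k\eta_k
\end{equation}
has a unique periodic solution. Multiplying the first recursion by $\eta_{k+1}$, the second by $a_k$, and summing, we get $\sum a_k=\sum\eta_k$. Summing~\eqref{adjoint} then gives $2nc\nu_\cO=\sum(1-x_k\eta_k)$. Furthermore,
$$
1-x_{k+1}\eta_{k+1}=\frac12+\frac1{2(1+x_{k+1})}-\frac{x_{k+1}x_k\eta_k}{2(1+x_{k+1})}.
$$

Put $r_k=|x_k|$, so that $|1+x_{k+1}|=2r_k^2$. Since $\prod4r_k=|\rho_\cO|>1$, the recursion
$$
M_{k+1}=\frac1{4r_k^2}+\frac{M_k}{4r_k}
$$
has a positive periodic solution, and $|\eta_k|\le M_k$. By Proposition~\ref{sector},
\begin{equation}\label{lower}
n\re(2\sigma c\nu_\cO)\ge\sum\Big(\frac1{2\sqrt2}+\frac1{4\sqrt3\,r_k^2}-\frac{r_{k+1}M_k}{4r_k}\Big).
\end{equation}

We record three bounds:
\begin{equation}\label{three}
r_{k+1}\ge|2r_k^2-1|,\qquad M_k\ge1/3,\qquad(1-r_k^2)M_k\le2 .
\end{equation}
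The first is the triangle inequality. The second follows from $\min M_k\ge\frac14+\frac14\min M_k$. For the third, put $m_k=(1-r_k^2)M_k$. The first bound gives $1-r_{k+1}^2\le4r_k^2(1-r_k^2)$, hence $m_{k+1}\le1-r_k^2+r_km_k$. If $m_{k+1}$ is maximal and positive, then $r_k<1$ and $m_{k+1}\le1+r_k\le2$.

By the recursion for $M_k$,
$$
\sum\frac{r_{k+1}M_k}{4r_k}=\sum\Big(r_kM_k-\frac{r_{k+1}}{4r_k^2}\Big),\qquad
\sum\Big(\frac1{4r_k^2}+\frac{M_k}{4r_k}-M_k\Big)=0 .
$$
Adding $4/3$ times the second identity to the first, we obtain
$$
\sum\frac{r_{k+1}M_k}{4r_k}=\sum\Big(\frac1{12r_k^2}+A_k\Big),\qquad
A_k:=\frac{1-r_{k+1}}{4r_k^2}+M_k\frac{(1-r_k)(1-3r_k)}{3r_k}.
$$
Now $\frac1{4\sqrt3}-\frac1{12}>0.061$ and $\frac1{2\sqrt2}>0.353$. In view of~\eqref{lower}, it suffices to prove that, with $r=r_k$,
$$
A_k\le0.061\,r^{-2}+0.35 .
$$
By~\eqref{three}, the first term of $A_k$ is at most $\min\big(\frac12,\frac{1-r^2}{2r^2}\big)$. There are four cases.
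\begin{itemize}
\item If $r\le1/3$, put $t=1/r$. Then $A_k\le\frac12+\frac23(t-3)$. The quadratic $0.061t^2-\frac23t+1.85$ is positive, since $4/9<0.4514$.
\item If $1/3\le r\le0.6$, then $A_k\le0.5<0.061/0.36+0.35$.
\item If $0.6\le r\le0.75$, the concave function $\frac{(1-r)(3r-1)}{3r}=\frac43-r-\frac1{3r}$ exceeds $0.138$. So $A_k\le0.5-0.046<0.061/0.5625+0.35$.
\item If $0.75\le r\le1$, then $A_k\le7/18<0.061+0.35$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{radius}]
With $x_k=sy_k$, the equations of a cycle become $2y_k^2=1+sy_{k+1}$. For every $|s|\le1$, including $s=0$, this system has $2^n$ simple solutions, and they satisfy $0<|y_k|\le1$. So each solution extends holomorphically to a neighborhood of the closed unit disk. Since $z_k=2y_k/s$, the same is true of
$$
2c\nu_\cO=1-\frac sn\sum\frac1{y_k}\frac{dy_k}{ds}.
$$
The function $\re\big(\sqrt{1-s^2}\,(2c\nu_\cO-0.003)\big)$ is harmonic in the unit disk and continuous on its closure. By Proposition~\ref{circle}, it is non-negative on the circle, hence everywhere. As $|\arg\sqrt{1-s^2}|\le\pi/4$, we get $|2c\nu_\cO|\ge0.003/\sqrt2$ for $s\ne\pm1$. By continuity this also holds for $s=\pm1$.
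\end{proof}

\subsection{The set $\cX\setminus\M$}

\begin{lemma}\label{outside}
Let $c_0\in\cX\setminus\M$. Then:
\begin{enumerate}[(i)]
\item the interior of $\cX$ contains an open circular sector with vertex $c_0$;
\item for every $\varepsilon>0$, all points of $\cX$ close enough to $c_0$ can be joined to $c_0$ by a path in $\cX\cap\{|c-c_0|<\varepsilon\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{radius} and Theorem~\ref{FG}, we have $|c_0|<2$, so $c_0\notin(-\infty,1/4]$. Let $U\subset\bbC\setminus\M$ be a small disk around $c_0$. By~\cite[Lemma~3.1]{FG2}, the closure $\mathcal F$ of the family $\{\nu_\cO\}$ is a compact family of holomorphic functions on $U$, and none of them vanishes identically. For $c\in U$ we have $\cY_c=\{\nu(c)\mid\nu\in\mathcal F\}$.

By~\eqref{ratios}, the numbers $\nu_\alpha(c)$ and $\nu_\beta(c)$ are linearly independent over $\bbR$ for $c\in U$. Consider the compact family
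$$
\mathcal G:=\{-\nu/(\nu_\alpha+\nu_\beta)\mid\nu\in\mathcal F\}.
$$
By Theorem~\ref{FG}, a point $c\in U$ lies in $\cX$ if and only if $g(c)=0$ for some $g\in\mathcal G$.

After shrinking $U$, there is also $\gamma>0$ with the following property. If $g\in\mathcal G$, $g(c)\ne0$ and $|\arg g(c)|<\gamma$, then the corresponding number $-\nu(c)$ is a positive combination of $\nu_\alpha(c)$ and $\nu_\beta(c)$. In that case $0\in\cY_c$ by convexity. Since the condition is open,
\begin{equation}\label{cone}
g(c)\neq0,\quad|\arg g(c)|<\gamma\qquad\Longrightarrow\qquad c\in\inter\cX .
\end{equation}

Choose $g\in\mathcal G$ with $g(c_0)=0$. Then $g(c)=a(c-c_0)^k(1+o(1))$ for some $a\neq0$ and $k\ge1$, and~\eqref{cone} gives (i).

For (ii), let $c_n\in\cX$ be any sequence converging to $c_0$. It suffices to join $c_n$ to $c_0$ along a subsequence. Choose $g_n\in\mathcal G$ with $g_n(c_n)=0$. We may assume that $g_n\to g$, and then $g(c_0)=0$.

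Choose a Jordan domain $W\ni c_0$, compactly contained in $U\cap\{|c-c_0|<\varepsilon\}$, on which $g$ is a power of a conformal map and $g(W)=\{|w|<2t\}$ for some $t>0$. For large $n$ we have $|g_n|>t$ on $\partial W$. So the segment $[0,t]$ lifts under $g_n$ to a path in $W$ from $c_n$ to some point $c_n'$. By~\eqref{cone}, this path lies in $\cX$.

Along a subsequence, $c_n'\to c'\in W$, where $g(c')=t$. The point $c'$ lies in $\inter\cX$, and it is joined to $c_0$ in $\cX\cap W$ by a lift of $[0,t]$ under $g$. For large $n$, the segment $[c_n',c']$ lies in $\cX\cap W$ and completes the required path.
\end{proof}

\subsection{The set $\cX\cap\M$ and the end of the proof}\label{final}

\begin{lemma}\label{inclusion}
The inclusion $\M\setminus\inter\cX\subset\cE$ holds.
\end{lemma}

\begin{proof}
Since $\M\subset\cX$, we only need to consider $c\in\partial\M\setminus\cE$. No closed half-plane with $0$ on its boundary contains all the values $\nu_\cO(c)$. So $0$ is an interior point of the convex hull of finitely many of them. This property persists in a neighborhood of $c$. By Theorem~\ref{FG}, every point of this neighborhood belongs to $\cX$, whether or not it lies in $\M$.
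\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part~\ref{A1} follows from Lemma~\ref{radius} and Theorem~\ref{FG}, because $-2$ is the only point of $\M$ with $|c|\ge2$. Part~\ref{A4} follows from Lemma~\ref{inclusion} and Theorem~\ref{thmB}.

For part~\ref{A3}, the set $\partial\cX\cap\M\subset\cE$ is covered by countably many rectifiable curves by Theorem~\ref{thmB}. By Lemma~\ref{outside}(i), each point of $\partial\cX\setminus\M$ is the vertex of an open sector disjoint from $\partial\cX$. We may take the direction, the opening and the radius of the sector to be rational. Split $\partial\cX\setminus\M$ into countably many pieces, such that on each piece these three numbers are constant and the diameter is less than the radius. The difference of two points of one piece avoids a fixed double cone. So each piece lies in a Lipschitz graph. It follows that $\partial\cX$ has dimension at most~$1$. The dimension is at least $1$, since $\partial\cX$ separates the plane.

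It remains to prove part~\ref{A2}. Points of $\cX\setminus\M$ lie in the closure of $\inter\cX$ by Lemma~\ref{outside}(i). Since $\M$ is a nondegenerate continuum, each of its nonempty relatively open subsets has dimension at least~$1$. By part~\ref{A4}, the set $\M\cap\inter\cX$ is therefore dense in $\M$. Hence $\cX$ is the closure of its interior.

Recall that a continuum is \textit{connected im kleinen} at a point if this point has arbitrarily small connected neighborhoods, not necessarily open. The set of points where this fails is either empty or contains a nondegenerate continuum~\cite[Theorem~5.12]{Na}. For $\cX$, this set is contained in $\M\setminus\inter\cX$ by Lemma~\ref{outside}(ii). It thus has dimension at most $1/2$, and must be empty. Hence $\cX$ is locally connected. Finally, a locally connected continuum is path connected.
\end{proof}

\begin{thebibliography}{FLM}

\bibitem[BG]{BG} A.~Belova and I.~Gorbovickis, \textit{Critical points of the multiplier map for the quadratic family}, arXiv:1902.10444.

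\bibitem[Br]{Br} H.~Brolin, \textit{Invariant sets under iteration of rational functions}, Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem[EvS]{EvS} A.~Eremenko and S.~van Strien, \textit{Rational maps with real multipliers}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6453--6463.

\bibitem[FG1]{FG1} T.~Firsova and I.~Gorbovickis, \textit{Equidistribution of critical points of the multipliers in the quadratic family}, Adv. Math. \textbf{380} (2021); arXiv:1903.00062.

\bibitem[FG2]{FG2} T.~Firsova and I.~Gorbovickis, \textit{Accumulation set of critical points of the multipliers in the quadratic family}, Ergodic Theory Dynam. Systems, published online 2022; arXiv:2005.00665. Statement numbers refer to the arXiv version of May 2020.

\bibitem[FLM]{FLM} A.~Freire, A.~Lopes and R.~Ma\~n\'e, \textit{An invariant measure for rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 45--62.

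\bibitem[GS]{GS} J.~Graczyk and S.~Smirnov, \textit{Collet, Eckmann and H\"older}, Invent. Math. \textbf{133} (1998), 69--96.

\bibitem[JX]{JX} Z.~Ji and J.~Xie, \textit{Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics}, Forum Math. Pi \textbf{11} (2023).

\bibitem[Le]{Le} G.~Levin, \textit{On an analytic approach to the Fatou conjecture}, Fund. Math. \textbf{171} (2002), 177--196.

\bibitem[Ly]{Ly} M.~Lyubich, \textit{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 351--385.

\bibitem[Na]{Na} S.~B.~Nadler, Jr., \textit{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem[Ta]{Tan} Tan Lei, \textit{Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. \textbf{134} (1990), 587--617.

\bibitem[Ts]{Ts} M.~Tsujii, \textit{Positive Lyapunov exponents in families of one dimensional dynamical systems}, Invent. Math. \textbf{111} (1993), 113--137.

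\end{thebibliography}

\end{document}
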